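\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Basins of one-resonant biholomorphisms]{Basins of attraction of one-resonant biholomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider germs of biholomorphisms of $\C^n$ that are one-resonant with respect to their eigenvalues of modulus one, the other eigenvalues being contracting. Our first main result is a necessary and sufficient formal condition for the existence of basins where orbits converge at a polynomial rate, together with the list of all such basins. It needs neither non-degeneracy nor arithmetic assumptions. Next, we show that germs of finite parabolic order satisfying the Brjuno condition have no other basins. Finally, we prove that the arithmetic assumption cannot be dropped: already for non-degenerate germs of $\C^2$, the existence of a basin is not a formal invariant.
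\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a germ of biholomorphism of $\C^n$ with a fixed point at $0$. When $dF_0$ has eigenvalues of modulus $1$, a basic question is whether an open set of orbits converges to $0$. For $n=1$ the answer depends only on the formal class of $F$. If the multiplier is a root of unity and $F$ is not formally linearizable, the Leau-Fatou theorem provides attracting petals. In all other cases no nontrivial orbit converges to $0$. For irrational rotation numbers this is a theorem of P\'erez-Marco \cite{PM}, valid without any arithmetic condition.

Bracci and Zaitsev \cite{BZ} found an analogue of the petals for one-resonant germs. Suppose that $dF_0={\rm diag}(\la_1,\ldots,\la_n)$. The germ is {\sl one-resonant with respect to $\{\la_1,\ldots,\la_m\}$}, with {\sl index} $0\ne\al\in\N^m\times\{0\}$, if for $j\le m$ and $|\beta|\ge2$ the relation $\la_j=\la^\beta$ holds exactly when $\beta=s\al+e_j$ for some integer $s\ge1$. Our standing assumption is that
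\begin{equation}\label{H}
\begin{gathered}
|\la_j|=1 \text{ for } j\le m,\qquad |\la_j|<1\text{ for } j>m,\\
F\text{ is one-resonant with respect to }\{\la_1,\ldots,\la_m\}.
\end{gathered}
\end{equation}
Write $z=(x,y)\in\C^m\times\C^{n-m}$ and $u=x^\al$. Unless they are formally linearizable, the first $m$ components of $F$ can be written as $\la_jx_j+a_ju^kx_j+\cdots$ with $(a_1,\ldots,a_m)\neq0$. The germ is {\sl non-degenerate} if $\Lambda:=\sum\al_ja_j\la_j^{-1}\ne0$, and {\sl parabolically attracting} if moreover
\begin{equation}\label{PA}
\Re\big(a_j\la_j^{-1}\Lambda^{-1}\big)>0,\qquad j=1,\ldots,m.
\end{equation}
By \cite[Theorem 1.1]{BZ}, a parabolically attracting germ has $k$ disjoint basins of attraction. Examples in \cite{BZ} show that neither hypothesis can simply be deleted, but they leave open which germs have basins.

Sufficient conditions of the same kind were later given for other resonance patterns by Bracci, Raissy and Zaitsev \cite{BRZ}, Bracci and Rong \cite{BR}, and Raissy and Vivas \cite{RV}. Parabolically attracting germs with $m=n$ are now well understood under arithmetic assumptions. For certain automorphisms of index $(1,\ldots,1)$ satisfying a Brjuno condition, Bracci, Raissy and Stens\o nes \cite{BRS} proved that the global basin is a Fatou component. Reppekus \cite{Re1} extended this result and classified the stable orbits, again under a Brjuno condition (see also \cite[Section 3.8]{Re2}). Chatal and Stolovitch \cite{CS} recently obtained sectorial normalizations under a Diophantine condition. In another direction, the orbits asymptotic to a formal invariant curve were described in \cite{LRRS} and \cite{LRSV}. Those results produce basins for some degenerate germs whose index has a single nonzero entry.

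The aim of this paper is to decide which germs satisfying \eqref{H} have basins, and to what extent the formal normal form determines the answer.

By Poincar\'e-Dulac theory, $F$ is formally conjugated to a map whose first $m$ components are
\[
\la_jx_j\exp g_j(u),\qquad g_j(u)=\sum_{s\ge1}g_{j,s}u^s .
\]
This map acts on $u$ by $\Phi(u)=u\exp\sum\al_jg_j(u)$. If $\Phi$ is the identity, we set $\ka=\infty$. Otherwise we choose the formal coordinates so that
\begin{equation}\label{Phi}
\Phi(u)=u+Au^{\ka+1}+O(u^{2\ka+1}),\qquad A\neq0
\end{equation}
(see Subsection \ref{nf}). We call $\ka$ the {\sl parabolic order} of $F$, and the $\ka$ solutions $v$ of $\ka Av^\ka=-1$ its {\sl attracting directions}. We say that $v$ is {\sl admissible} if all the real polynomials
\begin{equation}\label{p}
p_{j,v}(\tau):=\sum_{s=1}^{\ka}\Re(g_{j,s}v^s)\,\tau^s,\qquad j=1,\ldots,m,
\end{equation}
are negative for small $\tau>0$. For a non-degenerate germ $\ka=k$; all directions are admissible if \eqref{PA} holds, and none is admissible otherwise.

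Fix a bounded neighborhood $\Omega$ of $0$ on which $F$ is defined and injective. Only orbits staying in $\Omega$ are considered. We call a point $z$ {\sl tame} if $F^{\circ l}(z)=O(l^{-\eps})$ for some $\eps>0$. The orbits that converge exponentially fast form the strong stable manifold $W^s$, of dimension $n-m$. For an attracting direction $v$, let $A_v$ be the set of tame points with $l^{1/\ka}u(F^{\circ l}(z))\to v$. Here $u$ is computed in holomorphic coordinates that agree with the formal ones to a sufficiently high order. Our first main result is the following.

\begin{theorem}\label{main}
Let $F$ satisfy \eqref{H}. If $\ka=\infty$, every tame point lies in $W^s$. If $\ka<\infty$, then:
\begin{enumerate}
\item The set of tame points is the disjoint union of $W^s$ and the $\ka$ sets $A_v$.
\item If $v$ is not admissible, $A_v$ has Lebesgue measure zero.
\item If $v$ is admissible, $A_v$ is the union of the iterated preimages of a basin of attraction $B_v$ with $0\in\partial B_v$. This basin has $\gcd(\al_1,\ldots,\al_m)$ connected components, which $F$ permutes cyclically.
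\item Let $V$ be a connected open set whose orbits stay in $\Omega$. If the tame points of $V$ have positive measure, then $V\subset A_v$ for one admissible $v$.
\end{enumerate}
\end{theorem}

Thus a basin of tame points exists if and only if there is an admissible direction. Part (3) contains the theorem of Bracci and Zaitsev. Part (4) shows that the basins are maximal. In particular, it removes the Brjuno condition from the results of \cite{BRS} and \cite{Re1} on Fatou components (see Corollary \ref{fatou}).

It remains to ask whether orbits can converge more slowly than every power. Let $\omega(r)$ be the minimum of $1$ and of the nonzero numbers $|\la^\beta-\la_j|$ with $j\le m$, $\beta\in\N^m\times\{0\}$ and $2\le|\beta|\le r$. The {\sl Brjuno condition} is
\begin{equation}\label{Br}
\sum_{\nu\ge1}2^{-\nu}\log\frac1{\omega(2^\nu)}<\infty .
\end{equation}

\begin{theorem}\label{brjuno}
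Let $F$ satisfy \eqref{H} and \eqref{Br}, and let $\ka<\infty$. Then every point whose orbit converges to $0$ is tame. Hence $F$ has a basin of attraction if and only if it has an admissible direction, and every connected open set of orbits converging to $0$ lies in one of the sets $A_v$.
\end{theorem}

In view of the one-dimensional picture, one would like to delete \eqref{Br} from this statement. This is impossible, even for non-degenerate germs.

\begin{theorem}\label{wild}
Let $f(\zeta)=\zeta(1+\zeta^4)^{-1/4}$. In each of the following maps, the numbers $\la_j$ of modulus $1$ can be chosen so that the map is one-resonant with respect to all its eigenvalues and is formally conjugated to a holomorphic germ having a basin of attraction at $0$:
\begin{enumerate}
\item $(f(z_1),\la_2z_2)$;
\item $(f(z_1),\la_2z_2,\la_3z_3)$, in which case the basin can be taken connected;
\item $(f(z_1),\la_2z_2,\la_3z_3,\la_4z_4(1+z_1^4))$.
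\end{enumerate}
\end{theorem}

These three maps are non-degenerate, and they have no basin because they preserve $|z_2|$. So the existence of a basin is not a formal invariant. In (3) we have $a_4\la_4^{-1}\Lambda^{-1}=-4$, so that not even the non-strict form of \eqref{PA} is necessary. We do not know whether \eqref{Br} is the optimal condition in Theorem \ref{brjuno}, nor whether it excludes basins of non-tame points when $\ka=\infty$.

The paper is organized as follows. Section \ref{prelim} contains two lemmas on recursions and the normal form. In Section \ref{tame} we study tame orbits, and in Section \ref{basins} we construct the basins and finish the proof of Theorem \ref{main}. Theorems \ref{brjuno} and \ref{wild} are proved in Sections \ref{secB} and \ref{secW}. Section \ref{appl} gives applications and examples.

\section{Normal form and admissible directions}\label{prelim}

\subsection{Preliminaries on perturbed recursions}

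\begin{lemma}\label{par}
Let $A\ne0$ and $\mu\ge2$, and let $u_l\to0$ satisfy
\[
u_{l+1}=u_l+Au_l^{\ka+1}+O(|u_l|^{2\ka+1})+O(l^{-(2\ka+1)\mu}).
\]
Then either $u_l=O(l^{-\mu})$, or there is $v$ with $\ka Av^\ka=-1$ such that
\begin{equation}\label{asym}
u_l=v\,l^{-1/\ka}\big(1+O(l^{-1}\log l)\big).
\end{equation}
If the last error term is absent and $u_l\neq0$ for large $l$, then \eqref{asym} holds.
\end{lemma}

\begin{proof}
Set $U_l=-1/(\ka Au_l^\ka)$. If $l$ is large and $|u_l|\ge l^{-\mu}$, the last error term is absorbed by the previous one, and
\begin{equation}\label{U}
U_{l+1}=U_l+1+O(|U_l|^{-1}).
\end{equation}
In particular $|U_{l+1}|\le|U_l|+2$. The inequality $|u_l|\ge l^{-\mu}$ means $|U_l|\le l^{\ka\mu}/(\ka|A|)$. Since $\ka\mu\ge2$, it passes from $l$ to $l+1$. So either it fails for all large $l$, or \eqref{U} holds for all large $l$. The latter is also true under the last hypothesis of the lemma. From \eqref{U} we get $U_l/l\to1$ and then $U_l=l+O(\log l)$. As $u_{l+1}/u_l\to1$, this gives \eqref{asym} with a fixed $v$.
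\end{proof}

\begin{lemma}\label{lin}
Let $M>2$, $0<\eps\le1$, and let $\xi_l\to0$ satisfy $\xi_{l+1}=c_l\xi_l+r_l$ with $r_l=O(l^{-M})$.
\begin{enumerate}
\item[(a)] If $|c_h\cdots c_{l-1}|\le C(h/l)^\eps$ for all large $h<l$, then $\xi_l=O(l^{-\eps})$.
\item[(b)] If $|c_h\cdots c_{l-1}|\ge1/C$ for all large $h<l$, then for large $l$ we have $|\xi_l|\le C\sum_{h\ge l}|r_h|=O(l^{1-M})$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (a), iterating the recursion forward bounds $|\xi_l|$ by a constant times $l^{-\eps}(1+\sum_h h^{\eps-M})$. In case (b), solving it backward and using $\xi_l\to0$ gives $\xi_l=-\sum_{h\ge l}r_h/(c_l\cdots c_h)$.
\end{proof}

\subsection{The normal form}\label{nf}

Let $F$ satisfy \eqref{H}. By the Poincar\'e-Dulac theorem (see e.g.\ \cite{Ab}), there is a formal map $\hat\Theta$ tangent to the identity such that
\[
\hat\Theta\circ F\circ\hat\Theta^{-1}(x,y)=(\hat G(x),\hat H(x,y)),\qquad \hat G_j(x)=\la_jx_j\exp g_j(u).
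\]
Moreover $\hat H(x,0)=0$, since $|\la^\beta|=1>|\la_j|$ for $\beta\in\N^m\times\{0\}$ and $j>m$. If $\Phi$ is not the identity, the formal classification in one variable gives a change $u\mapsto ue^{b(u)}$, $b(0)=0$, that brings it to the form \eqref{Phi}. We realize this change by $x_j\mapsto x_je^{b(u)/\al_j}$ for one $j$ with $\al_j>0$, which preserves the above form of $(\hat G,\hat H)$. From now on $\hat\Theta$ is fixed, and \eqref{Phi} holds if $\ka<\infty$.

By {\sl coordinates of order $N$} we mean those given by the Taylor polynomial of $\hat\Theta$ of degree $N$. When using them, we truncate the $g_j$ and $\hat H$ at degree $N$, and denote the resulting holomorphic maps by $g_j$, $G$, $H$ and $\Phi$. Then
\begin{equation}\label{FN}
F(z)=(G(x),H(x,y))+O(|z|^N),\qquad u(F(z))=\Phi(u)+O(|z|^N).
\end{equation}
For $N\geq 2\ka$ the truncation preserves \eqref{Phi}, and for $\ka=\infty$ it leaves $\Phi$ equal to the identity. Fix $\vartheta\in(0,1)$ larger than $|\la_j|$ for all $j>m$. Near $0$ we have $|H(x,y)|\le\vartheta|y|$. By the strong stable manifold theorem \cite{HPS}, the set $W^s$ of points with $F^{\circ l}(z)=O(\vartheta^l)$ is a countable union of submanifolds of complex dimension $n-m$. In particular it has measure zero.

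\begin{definition}
Let $\ka<\infty$. An index $j\le m$ is {\sl contracting for $v$} if $p_{j,v}(\tau)<0$ for small $\tau>0$.
\end{definition}

Thus $v$ is admissible when all indices are contracting. Since $\deg p_{j,v}\le\ka$, we can fix $\eps_0\in(0,1]$ such that $p_{j,v}(\tau)\le-\eps_0\tau^\ka$ for small $\tau>0$ whenever $j$ is contracting for $v$. For the other indices $p_{j,v}(\tau)\ge0$ for small $\tau>0$.

\begin{remark}\label{mult}
If $u_l$ satisfies \eqref{asym} and $c_l=\la_j\exp g_j(u_l)$, then
\[
\log|c_l|=p_{j,v}(l^{-1/\ka})+O(l^{-1-1/\ka}\log l).
\]
The error is summable. Hence, if $j$ is contracting for $v$, then $|c_l|\le1$ for large $l$ and Lemma \ref{lin}(a) applies with $\eps=\eps_0$. Otherwise Lemma \ref{lin}(b) applies.
\end{remark}

\begin{definition}
A {\sl basin of attraction} for $F$ at $0$ is a nonempty open set $B\subset\Omega$ with $F(B)\subset B$ on which $F^{\circ l}\to0$ uniformly.
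\end{definition}

Such a set is also a basin in the sense of \cite{BZ}. Indeed, for any neighborhood $\mathcal N$ of $0$ and for large $l_0$, the intersection of $B$ with the neighborhood $\bigcap_{l=0}^{l_0}F^{\circ(-l)}(\mathcal N)$ is invariant. Our non-existence results exclude every open set of orbits of the relevant kind, so they hold with either definition.

\section{Dynamics of tame orbits}\label{tame}

We write $z(l)=(x(l),y(l))=F^{\circ l}(z)$ and $u(l)=x(l)^\al$. The next proposition proves Theorem \ref{main}(1) and the assertion on $\ka=\infty$.

\begin{proposition}\label{class}
Let $z\notin W^s$ be tame. Then $\ka<\infty$ and $z(l)=O(l^{-\eps_0})$. Moreover, there is an attracting direction $v$ such that $u(l)$ satisfies \eqref{asym} in coordinates of any order $N\ge(4\ka+2)/\eps_0$.
\end{proposition}

\begin{proof}
Let $z(l)=O(l^{-\eps})$. Take coordinates of order $N$, where $M:=N\eps$ is at least $4\ka+2$ if $\ka<\infty$, and at least $3$ if $\ka=\infty$. The remainders in \eqref{FN} are $O(l^{-M})$ along the orbit. From $|y(l+1)|\le\vartheta|y(l)|+O(l^{-M})$ we get $y(l)=O(l^{-M})$.

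We claim that $u(l)\ne O(l^{-2})$. Otherwise the numbers $g_j(u(l))$ are summable, and Lemma \ref{lin}(b) gives $x(l)=O(l^{1-M})$. So $\sum|z(l)|<\infty$. Near $0$ the cone $\{|y|\le|x|\}$ is invariant, and in this cone $|x(l+1)|\ge|x(l)|(1-C|x(l)|)$. Hence a nonzero summable orbit lies outside the cone for all large $l$. There $|x(l)|<|y(l)|$ and $|y(l+1)|\le\vartheta|y(l)|$. Thus $z\in W^s$, a contradiction.

If $\ka=\infty$, then $u(l+1)=u(l)+O(l^{-3})$ and so $u(l)=O(l^{-2})$. Therefore $\ka<\infty$, and Lemma \ref{par} with $\mu=2$ gives \eqref{asym}. Increasing $N$ changes $u(l)$ by $O(l^{-M})$, so $v$ does not depend on $N$. By Remark \ref{mult},
\begin{equation}\label{rates}
x_j(l)=\begin{cases}O(l^{-\eps_0})&\text{if $j$ is contracting for $v$},\\ O(l^{1-M})&\text{otherwise.}\end{cases}
\end{equation}
Hence $z(l)=O(l^{-\eps_0})$, and the whole argument applies with $\eps=\eps_0$.
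\end{proof}

\begin{proposition}\label{null}
If $v$ is not admissible, then $A_v$ has measure zero.
\end{proposition}

\begin{proof}
Use coordinates of order $N\ge(4\ka+2)/\eps_0$, so that $N\eps_0\ge6$. Let $J\ne\emptyset$ be the set of indices that are not contracting for $v$. By \eqref{rates}, on $A_v$ we have $x_j(l)=O(l^{-5})$ for $j\in J$. If $\al_j>0$ for some $j\in J$, this contradicts \eqref{asym}, and $A_v$ is empty. So we assume that $u$ does not involve the variables $x_j$, $j\in J$.

The set $A_v$ is the union of the Borel sets $A^L$, $L\ge 2$ an integer, on which for all $l\ge L$ the point $z(l)$ lies in the coordinate chart and
\[
|z(l)|\le Ll^{-\eps_0},\quad |l^{1/\ka}u(l)-v|\le Ll^{-1}\log l,\quad |x_j(l)|\le Ll^{-5}\ \ (j\in J).
\]
Take two points of $A^L$, and let $\Delta$ denote differences between their orbits. The remainders in \eqref{FN} have derivatives $O(|z|^{N-1})$, which is $O(l^{-5})$ on the segment joining the two $l$th iterates. Between the two values of $u(l)$ we have $\Phi'=1-\frac{\ka+1}{\ka l}+o(1/l)$, so $|\Phi'|\le1$. Let $c_{j,l}=\la_j\exp g_j(u(l))$ along the first orbit. Using Remark \ref{mult}, we obtain for large $l$
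\begin{align*}
|\Delta u(l+1)|&\le|\Delta u(l)|+Cl^{-5}|\Delta z(l)|,\\
|\Delta x_j(l+1)-c_{j,l}\Delta x_j(l)|&\le Cl^{-5}|\Delta z(l)|,&&j\in J,\\
|\Delta x_j(l+1)|&\le|\Delta x_j(l)|+C|\Delta u(l)|+Cl^{-5}|\Delta z(l)|,&&j\notin J,\\
|\Delta y(l+1)|&\le\vartheta|\Delta y(l)|+C|\Delta x(l)|.
\end{align*}
Here and below, the constants and the threshold for $l$ depend on $L$ but not on the two points.

Suppose that at a large time $l_0$ we have $\Delta y(l_0)=0$ and $\Delta x_j(l_0)=0$ for all $j\notin J$. Then also $\Delta u(l_0)=0$. Set $S=\sup_{l\ge l_0}|\Delta z(l)|/l<\infty$. For $l\ge l_0$, the first inequality gives $|\Delta u(l)|\le CSl_0^{-3}$. The second one and Lemma \ref{lin}(b) give the same bound for $\Delta x_j(l)$, $j\in J$. The last two then give $|\Delta z(l)|\le CSl_0^{-3}\,l$. Thus $S\le CSl_0^{-3}$, and $S=0$ if $l_0$ is large enough.

Therefore $F^{\circ l_0}(A^L)$ meets each affine subspace parallel to the span of the $e_j$, $j\in J$, in at most one point. By Fubini's theorem it has measure zero, and so does $A^L$.
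\end{proof}

\section{Construction and maximality of the basins}\label{basins}

The domains below are adapted from those of \cite{BZ}. The $g_j$ may contain terms of order less than $\ka$ that are purely imaginary in the direction $v$. To control them we replace the sectors of \cite{BZ} by thinner regions. Regions of this kind, and a sign condition like \eqref{p}, are used in \cite{LRRS} for orbits asymptotic to a formal curve.

\begin{proof}[Proof of Theorem \ref{main}(3)]
Fix $0<\beta<\min\{\eps_0/2,1/(\ka|\al|)\}$, set $\gamma=1/(2\ka)$, and use coordinates of order $N\ge(4\ka+2)/\beta$. For large $R$ let
\[
\Pi=\{U\in\C:\ \Re U>R,\ |\Im U|<(\Re U)^\gamma\}.
\]
Let $B_v$ be the open set of points $z$ such that $u=vU^{-1/\ka}$ (principal branch) for some $U\in\Pi$ and, with $r:=\Re U$,
\[
|x_j|<r^{-\beta}\quad(j=1,\ldots,m),\qquad |y|<r^{-\beta}.
\]
For $U\in\Pi$ and $\zeta^{|\al|}=vU^{-1/\ka}$, the point with $x=(\zeta,\ldots,\zeta)$ and $y=0$ lies in $B_v$. Hence $B_v\neq\emptyset$ and $0\in\partial B_v$.

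We check that $B_v$ is invariant, marking with a prime the quantities at $F(z)$. On $B_v$ the remainders in \eqref{FN} are $O(r^{-6})$, hence $O(|u|^{2\ka+1})$. So $u'=v(U')^{-1/\ka}$ with $U'=U+1+O(1/r)$, and $r+\frac12\le r'\le r+2$. The difference $(r')^\gamma-r^\gamma$ is of order $r^{\gamma-1}$, which dominates $1/r$. Therefore $U'\in\Pi$. Next, $u=vr^{-1/\ka}(1+O(r^{\gamma-1}))$, so that
\[
\Re g_j(u)=p_{j,v}(r^{-1/\ka})+O(r^{-1-\gamma})\le-\frac{\eps_0}r+O(r^{-1-\gamma}).
\]
Since $2\beta<\eps_0$, for large $R$ we get
\[
|x_j'|\le r^{-\beta}e^{\Re g_j(u)}+O(r^{-6})<r^{-\beta}\Big(1-\frac{2\beta}r\Big)\le(r+2)^{-\beta}\le (r')^{-\beta}.
\]
Also $|y'|\le\vartheta r^{-\beta}+O(r^{-6})<(r')^{-\beta}$. Thus $F(B_v)\subset B_v$. As $r$ grows by at least $\frac12$ at each step, $F^{\circ l}=O(l^{-\beta})$ uniformly on $B_v$. So $B_v$ is a basin, and it is contained in $A_v$.

Conversely, along an orbit in $A_v$ we have $U=l+O(\log l)$ and $z(l)=O(l^{-\eps_0})$, by Proposition \ref{class}. Hence the orbit eventually enters $B_v$.

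Finally, write $\al=d\al^0$ with $d=\gcd(\al_1,\ldots,\al_m)$. The set $B_v$ splits into $d$ open pieces, on which $x^{\al^0}=\eta U^{-1/(\ka d)}$ with $\eta^d=v$. Each piece is mapped onto $\Pi$ by the open map $z\mapsto U$. In a fiber, the logarithms of the $|x_j|$ with $\al_j>0$ range over a convex set. Their arguments range over a coset of a subtorus, which is connected because $\al^0$ is primitive. The other variables range over discs and a ball. So the fibers, and hence the pieces, are connected. On $B_v$ the map $F$ multiplies $x^{\al^0}$ by $\la^{\al^0}(1+o(1))$, and $\la^{\al^0}$ is a primitive $d$th root of unity by one-resonance. Thus the pieces are permuted cyclically.
\end{proof}

To prove maximality, \cite{BRS} uses invariant hypersurfaces and the Kobayashi distance. Such hypersurfaces need not exist here. We use instead a standard argument of Hartogs type.

\begin{lemma}\label{prop}
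Let $V\subset\C^n$ be a domain and let $h_l$ be holomorphic maps on $V$ with $|h_l|\le l^C$ for large $l$. Suppose that the sequence $h_l(z)$ is bounded for each $z\in V$. Let $E$ be the set of $z$ such that $h_l(z)=O(l^{-\eps})$ for some $\eps>0$. If $E$ has positive measure, then $E=V$.
\end{lemma}

\begin{proof}
The functions $\log|h_l|/\log l$ are plurisubharmonic and bounded above by $C$. Their upper limit $\psi$ satisfies $\psi\le0$, and $E=\{\psi<0\}$. By Fatou's lemma, $\psi(z)$ is at most the mean of $\psi$ over any ball in $V$ centered at $z$. So $z\in E$ as soon as such a ball meets $E$ in positive measure. Let $E'$ be the set of points of $V$ all of whose neighborhoods meet $E$ in positive measure. It is nonempty and closed in $V$. By the previous observation, every point of $E'$ has a neighborhood contained in $E$. Hence $E'$ is open and $V=E'\subset E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(4)]
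By Lemma \ref{prop} with $h_l=F^{\circ l}$, all points of $V$ are tame. By Vitali's theorem, $F^{\circ l}\to0$ locally uniformly on $V$. By parts (1) and (2), $V$ meets the open set $A_v$ for some admissible $v$. Let $V'\Subset V$ be any domain meeting $A_v$. In coordinates as in Proposition \ref{class}, the functions
\[
h_l=l^{1/\ka}\,u\circ F^{\circ l}-v
\]
are defined on $V'$ for large $l$, and $|h_l|\le l^2$. By that proposition they are bounded at each point, and they are $O(l^{-1}\log l)$ at each point of $V'\cap A_v$. Lemma \ref{prop} gives $h_l\to0$ at every point of $V'$, that is, $V'\subset A_v$. Hence $V\subset A_v$.
\end{proof}

\section{Dynamics under the Brjuno condition}\label{secB}

We shall use the following result \cite[Theorem 1]{Po}.

\begin{theorem}[P\"oschel]\label{poschel}
Let $T$ be a germ of biholomorphism of $(\C^p,0)$ with linear part ${\rm diag}(\mu_1,\ldots,\mu_p)$, and let $q\le p$. Suppose that the numbers
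\[
\omega_T(r)=\min\{|\mu^\beta-\mu_i|:\ \beta\in\N^q\times\{0\},\ 2\le|\beta|\le r,\ 1\le i\le p\}
\]
are positive and satisfy \eqref{Br}. Then the unique formal map $\varphi(\zeta)=(\zeta,0)+O(|\zeta|^2)$, $\zeta\in\C^q$, with $T(\varphi(\zeta))=\varphi(\mu_1\zeta_1,\ldots,\mu_q\zeta_q)$ converges.
\end{theorem}

For $m=n$, eliminations similar to the next one appear in \cite{Re1} and \cite{CS}.

\begin{lemma}\label{elim}
Assume \eqref{H} and \eqref{Br}. For every $N\ge2$ there is a holomorphic change of coordinates tangent to the identity after which $F(x,0)=(G(x),0)+O(|u|^N)$, where $G$ is as in \eqref{FN}.
\end{lemma}

\begin{proof}
The formal map $\hat\varphi(x)=\hat\Theta^{-1}(x,0)$ satisfies $F\circ\hat\varphi=\hat\varphi\circ\hat G$. Fix $j$ with $\al_j>0$. Let $x'$ stand for the other $m-1$ variables and $L$ for the diagonal matrix of their eigenvalues. Expand $\hat\varphi=\sum_{s\ge0}\varphi_s(x')x_j^s$. We claim that every $\varphi_s$ converges. There is nothing to prove if $m=1$.

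For $s=0$ we have $F\circ\varphi_0=\varphi_0\circ L$. No monomial in $x'$ is resonant: those resonant for an index $i\le m$ contain $x_j$, and for $i>m$ the divisors are at least $1-\vartheta$. So Theorem \ref{poschel} applies.

Let $s\ge1$ and assume that $\varphi_0,\ldots,\varphi_{s-1}$ converge. Since $x_j$ divides $u$, comparing the coefficients of $x_j^s$ gives
\begin{equation}\label{coh}
\la_j^s\,\varphi_s(Lx')=dF_{\varphi_0(x')}\,\varphi_s(x')+b(x')
\end{equation}
with $b$ convergent. Set $D=s|\al|+2$. By one-resonance, $\la^\beta\la_j^s\ne\la_i$ for all $i$ and all monomials $x'^\beta$ with $|\beta|\ge D$. Hence \eqref{coh} has at most one formal solution of order at least $D$. After subtracting a Taylor polynomial from $\varphi_s$, we may assume that $\varphi_s$ and $b$ have order at least $D+2$. Write $b=\sum_{|\gamma|=D}x'^\gamma b_\gamma$ with $b_\gamma=O(|x'|^2)$ convergent. The germ
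\[
(x',\xi)\mapsto\Big(Lx',\ (\la^\gamma\la_j^s)^{-1}\big(dF_{\varphi_0(x')}\,\xi+b_\gamma(x')\big)\Big),\qquad\xi\in\C^n,
\]
has diagonal linear part. Its divisors relative to $x'$, up to degree $r$, are at least $\min\{\omega(r+D+s),1-\vartheta\}$. By Theorem \ref{poschel} it has a holomorphic invariant graph $\xi=\xi_\gamma(x')$. Then $\sum x'^\gamma\xi_\gamma(x')$ is a convergent solution of \eqref{coh} of order at least $D$, so it equals $\varphi_s$. This proves the claim.

Let $\varphi$ be the sum of the terms of $\hat\varphi$ that are not divisible by $u^N$. Each of them occurs in one of the finitely many series $\varphi_s(x')x_j^s$ with $\al_j>0$ and $s<N\al_j$. Hence $\varphi$ converges. Since $u$ divides $u\circ G$, we have $F\circ\varphi\equiv\varphi\circ G$ modulo $u^N$. The change of coordinates $(x,y)\mapsto\varphi(x)+(0,y)$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{brjuno}]
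Apply Lemma \ref{elim} with $N=3\ka+1$. In the new coordinates, writing $F(x,y)=(x',y')$, we have near $0$
\begin{gather*}
x'=G(x)+O(|u|^N+|y|),\qquad u'=\Phi(u)+O(|u|^N+|y|),\\
|y'|\le\vartheta|y|+C|u|^N .
\end{gather*}
On the set $\Gamma=\{|y|\le|u|^{3\ka}\}$ we get $u'=u+O(|u|^2)$ and $|y'|\le(\vartheta+C|u|)|u|^{3\ka}$. So $\Gamma$ is invariant near $0$. An orbit converging to $0$ therefore falls into one of two cases.

In the first case, $|u(l)|^{3\ka}\le|y(l)|$ for all large $l$. Then $|y(l+1)|\le(\vartheta+o(1))|y(l)|$, so $y(l)$ and $u(l)$ decay exponentially. By Lemma \ref{lin}(b), $x(l)=O(l^{-2})$.

In the second case, $z(l)\in\Gamma$ and $u(l)\ne0$ for all large $l$. Since $3\ka\ge2\ka+1$, the last statement of Lemma \ref{par} gives \eqref{asym}. Then $y(l)=O(l^{-3})$ and $x(l+1)=G(x(l))+O(l^{-3})$. By Remark \ref{mult}, $x(l)=O(l^{-\eps_0})$.

In both cases the point is tame. The other assertions follow from Theorem \ref{main}.
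\end{proof}

\section{Basins that the normal form does not detect}\label{secW}

The germs of Theorem \ref{wild} come from flows of entire vector fields. We obtain these as limits of polynomial fields with rational frequencies, in the spirit of the approximation method of Anosov and Katok \cite{AK}. At each stage a resonant monomial is almost constant along a fixed family of trajectories. A small perturbation first squeezes its values together and then drives them towards $0$, and a small change of frequency stops the motion. The squeezing is so strong that the resonant monomial of the new frequency is again almost constant. The notation of this section is independent of the previous ones.

\subsection{A model equation}

\begin{lemma}\label{ode}
Fix $t_0\ge1000$. There are $c,C>0$ such that the following holds for all small $\eps>0$. Let $r(t)$ be measurable with $|r(t)|\le t^{-3}$, and let $y$ solve
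\begin{equation}\label{model}
\dot y=-i\eps^{10}y+\eps t^{-3/4}(y^{-1}-1)+\eps^3t^{-1/2}+r(t)y,\qquad|y(t_0)-1|\le\tfrac1{10}.
\end{equation}
\begin{enumerate}
\item The solution exists for all $t\ge t_0$ and satisfies $|y|\ge1/2$. The limit $Y_\infty=\lim_{t\to\infty}e^{i\eps^{10}t}y(t)$ exists, and $|Y_\infty|\ge c\eps^{-2}$.
\item For two such solutions $y,\tilde y$, possibly with different $r$, we have $|Y_\infty-\tilde Y_\infty|\le C\eps^{15}$.
\item If $\chi$ is continuous and $|\chi(t)|\le t^{-1/3}$, then $\Re\int_{t_0}^t\tau^{-3/4}e^{\chi}y^{-1}\,d\tau\ge0$ for all $t\ge t_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the variable $s=\eps^8t$, which starts at $s_0=\eps^8t_0$, the equation reads
\[
y'=\eps^{-1}\Psi(s,y)+(r_1(s)-i\eps^2)y,\qquad\Psi(s,y)=s^{-3/4}(y^{-1}-1)+s^{-1/2},
\]
where $|r_1|\le\eps^{16}s^{-3}$ and $\int_{s_0}^\infty|r_1|\le10^{-6}$. Let $S\geq1$ be an absolute constant, to be fixed in Step 2.

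{\sl Step 1: $s\le S$.} On the half-strip $\Sigma=\{\Re y\ge\frac12,\ |\Im y|\le\frac14\}$ we have:
\begin{itemize}
\item $\Im\Psi\cdot\Im y\le0$;
\item $\Re\Psi>0$ if $\Re y\le\frac9{10}$, because then $\Re y^{-1}>1$;
\item $\Re\Psi<0$ if $\Re y>2$ and $s\le\frac1{16}$.
\end{itemize}
Put $I(s)=\int_{s_0}^s(\eps^2+|r_1|)|y|$. As long as $y$ stays in $\Sigma$, it follows that
\[
|\Im y|\le\tfrac1{10}+I,\qquad\Re y\ge\tfrac9{10}-I,\qquad \Re y\le2+I\ \text{ if }s\le\tfrac1{16}.
\]
Thus, as long as $I\le\frac1{10}$, the solution stays in the interior of $\Sigma$, and $|y|\le3$ for $s\le\frac1{16}$. Since $|y^{-1}-1|\le1$ on $\Sigma$, integrating the equation also gives
\begin{equation}\label{size}
|y(s)-2\eps^{-1}s^{1/2}|\le4\eps^{-1}s^{1/4}+2 .
\end{equation}
These bounds imply $I\le3\cdot10^{-6}+O(\eps)$ for $s\le S$. By continuity they hold on all of $[s_0,S]$.

The difference $\Delta=y-\tilde y$ of two solutions satisfies
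\[
\Delta'=-\Big(i\eps^2+\frac{s^{-3/4}}{\eps\,y\tilde y}\Big)\Delta+r_1y-\tilde r_1\tilde y .
\]
On $\Sigma$ we have $|\arg y|\le\arctan\frac12$, so $\Re(y\tilde y)^{-1}\ge\frac35|y\tilde y|^{-1}$. This is positive for $s\le S$ and at least $\frac1{15}$ for $s\le\frac1{16}$. Integrating from $s=\frac1{32}$, we obtain
\begin{equation}\label{squeeze}
|\Delta(S)|\le6e^{-c/\eps}+C\eps^{15}=O(\eps^{15}).
\end{equation}

{\sl Step 2: $s\ge S$.} The function $Y=e^{i\eps^2s}y$ satisfies
\begin{equation}\label{Y}
Y'=\eps^{-1}e^{i\eps^2s}(s^{-1/2}-s^{-3/4})+\eps^{-1}e^{2i\eps^2s}s^{-3/4}Y^{-1}+r_1Y.
\end{equation}
Set $Y_0(s)=\eps^{-1}\int_0^se^{i\eps^2\sigma}\sigma^{-1/2}d\sigma$ and $\mu(s)=\min\{s,\eps^{-2}\}$. The integral $\int_0^\tau e^{i\sigma}\sigma^{-1/2}d\sigma$ is asymptotic to $2\tau^{1/2}$ at $0$ and has a nonzero limit at $\infty$. It never vanishes for $\tau>0$: its imaginary part is positive, since $\sigma^{-1/2}$ decreases. By scaling, there are absolute constants $c_1,C_1>0$ with
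\[
c_1\mu^{1/2}\le\eps|Y_0|\le C_1\mu^{1/2},\qquad\Big|\int_S^se^{i\eps^2\sigma}\sigma^{-3/4}d\sigma\Big|\le C_1\mu^{1/4}.
\]
Fix $S$ so that $c_1S^{1/4}\ge8(6+C_1)$. For small $\eps$ we have $\mu\ge S$ on $[S,\infty)$, and \eqref{size} gives $|Y(S)-Y_0(S)|\le6\eps^{-1}S^{1/4}$.

Consider an interval starting at $S$ on which $|Y-Y_0|\le|Y_0|/2$. There $|Y|$ is comparable to $\eps^{-1}\mu^{1/2}$, and $|Y'|\le C\eps^{-1}s^{-1/2}$ by \eqref{Y}. So $\phi=1/Y$ satisfies
\begin{equation}\label{phi}
|\phi|\le C\eps\mu^{-1/2},\qquad|\phi'|\le C\eps\mu^{-1}s^{-1/2}.
\end{equation}
These bounds imply, for $j=1,2$ and $s_1<s_2$ in the interval,
\begin{equation}\label{osc}
\Big|\eps^{-1}\int_{s_1}^{s_2}e^{ij\eps^2s}s^{-3/4}\phi(s)\,ds\Big|\le Cs_1^{-1/4}.
\end{equation}
Indeed, for $s\le\eps^{-2}$ we have $\eps^{-1}s^{-3/4}|\phi|\le Cs^{-5/4}$. For $s_1\ge\eps^{-2}$, integration by parts gives the bound $C\eps^{-3}(\eps^2s_1^{-3/4}+\eps^3s_1^{-1/4})\le Cs_1^{-1/4}$. Integrating \eqref{Y}, we now find
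\[
|Y-Y_0|\le(6+C_1)\eps^{-1}\mu^{1/4}+C\le|Y_0|/4 .
\]
By continuity this holds for all $s\ge S$. Each term in \eqref{Y} has a convergent integral at $\infty$, and (1) follows.

For two solutions, $D=Y-\tilde Y$ satisfies $D'=bD+r_1Y-\tilde r_1\tilde Y$, where $b=-\eps^{-1}e^{2i\eps^2s}s^{-3/4}(Y\tilde Y)^{-1}$. Since $|Y|,|\tilde Y|\ge1$, the function $(Y\tilde Y)^{-1}$ also satisfies \eqref{phi}. By \eqref{osc}, the integrals of $b$ over all intervals are uniformly bounded. Variation of constants gives
\[
|D(s)|\le C|D(S)|+C\eps^{15}\int_S^\infty\sigma^{-5/2}d\sigma,
\]
and (2) follows from \eqref{squeeze}.

In (3) we have $|\chi|\le\frac1{10}$ and $\tau^{-3/4}d\tau=\eps^{-2}s^{-3/4}ds$. For $s\le S$ the integrand has positive real part, and the range $\frac1{32}\le s\le\frac1{16}$ contributes at least $c\eps^{-2}$. Over any interval beyond $S$ the integral is $O(\eps^{-1})$, by \eqref{osc} with $j=1$ and because $\tau^{-3/4}|e^\chi-1|$ is integrable. This proves (3).
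\end{proof}

\subsection{The inductive step}

We use coordinates $(z,w)=(z,w_1,w_2)$ on $\C^3$, with the maximum norm, and set $E=w_1\partial_{w_1}+w_2\partial_{w_2}$. For a real number $\theta$ and an entire function $P$, let
\[
X_{\theta,P}=-\tfrac14z^5\partial_z-iw_1\partial_{w_1}+\big(i\theta+P(z,w)\big)E .
\]
Let $\mathcal P$ be the space of polynomials $\sum_{j=2}^{12}z^jP_j(w)$ with $P_j(0)=0$. Put
\[
K=\{(e^{\sigma+\sigma'},e^{\sigma'}):\ |\sigma|,|\sigma'|\le10^{-3}\}\subset\C^2,\qquad p_0=(1,1).
\]
The real-time trajectory that passes through $(1,p)$, $p\in K$, at time $t=1$ has the form $(t^{-1/4},w(t,p))$. Along it $w_1/w_2=e^{\sigma-i(t-1)}$.

\begin{remark}\label{formal}
The linear part of $X=X_{\theta,P}$ multiplies $w_1^{j}w_2^{k}$ by $i((j+k)\theta-j)$. If $z^2$ divides $P$, the rest of $X$ raises the order in $z$. So for irrational $\theta$ the equation $Xh=R$ has a formal solution whenever $R$ vanishes on $\{w=0\}$; it is found order by order in $z$. Similarly, let $P\in\mathcal P$ have degree at most $D$ in $w$, and let $\theta$ be rational with denominator larger than $12D$. Then $Xh+P\equiv0$ modulo $z^{13}$ has a solution $h\in\mathcal P$, since only monomials of degree between $1$ and $12D$ in $w$ occur.
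\end{remark}

Let $P\in\mathcal P$, let $\theta=a/q\in(0,1)$ be in lowest terms, and let $X=X_{\theta,P}$. Suppose that
\begin{enumerate}
\item[(i)] there is $h\in\mathcal P$ with $Xh+P\equiv0$ modulo $z^{13}$;
\item[(ii)] $w(t,p)$ is defined and bounded on $[1,\infty)\times K$.
\end{enumerate}
Then $\frac d{dt}\log(w_2e^h)=i\theta+O(t^{-13/4})$. Hence
\[
\omega(p)=\lim_{t\to\infty}e^{-i\theta(t-1)}w_2(t,p)
\]
exists uniformly on $K$ and has a continuous logarithm. We set
\[
\rho=|\omega(p_0)|,\qquad V(w)=\omega(p_0)^{-q}\,w_1^aw_2^{q-a}.
\]
Along the trajectories, $V$ tends to $V_\infty(p)=e^{a\sigma}(\omega(p)/\omega(p_0))^q$.

\begin{definition}
The pair $(\theta,P)$ is {\sl prepared} if it satisfies (i), (ii) and
\begin{enumerate}
\item[(iii)] $|V_\infty-1|\le1/20$ on $K$.
\end{enumerate}
\end{definition}

For example, $(1/2,0)$ is prepared, with $\rho=1$. In the next proposition, primes mark the objects attached to a second pair.

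\begin{proposition}\label{step}
Let $(\theta,P)$ be prepared and let $t_0$ be sufficiently large. There is a sequence of prepared pairs $(\theta',P')$, with denominators $q'\to\infty$ and $\theta'=\theta+1/(qq')$, along which $P'\to P$ locally uniformly, $w'\to w$ uniformly on $[1,t_0]\times K$, and $\rho'\to0$. Moreover, for $t\ge t_0$ and $p\in K$,
\begin{gather}
|w_2'(t,p)|\le2\rho,\label{stay}\\
\Re\int_{t_0}^t\tau^{-3/4}\,V(w'(\tau,p))\,d\tau\ge0.\label{gain}
\end{gather}
\end{proposition}

\begin{proof}
Take integers with $a'q-aq'=1$ and $q'\to\infty$. Set $\theta'=a'/q'$ and $\delta=\eps^{10}=1/q'$, so that $\theta'=\theta+\delta/q$. With $h$ as in (i), let
\[
W=Ve^{qh},\qquad Q=-\eps z^3(W^2-W)-\eps^3z^2W .
\]
Define $P'-P$ to be the Taylor polynomial of degree $12$ in $z$ of
\[
\frac1q\Big(\frac{i\delta+Q}{1+Eh}-i\delta\Big).
\]
This is a linear combination of three fixed elements of $\mathcal P$ with coefficients $\eps,\eps^3,\delta$. So $P'\to P$ with bounded degrees, and $w'\to w$ uniformly on $[1,t_0]\times K$. By Remark \ref{formal}, (i) holds for $(\theta',P')$ when $q'$ is large.

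We have $X\log W=q(P+Xh)$ and $E\log W=q(1+Eh)$. Since $X'=X+(i\delta/q+P'-P)E$, it follows that
\begin{equation}\label{XW}
X'\log W=i\delta+Q+R,
\end{equation}
where $R$ is entire, divisible by $z^{13}$, and affine in $(\eps,\eps^3,\delta)$. Choose $t_0\ge1000$, independently of $\eps\le1$, so large that
\[
|R|\le t^{-3},\quad|qh|\le t^{-1/3}\qquad\text{for }z=t^{-1/4},\ t\ge t_0,\ |w|\le3\rho .
\]
By (iii), we may also assume that the trajectories of $X$ satisfy $|w|<2\rho$ and $|W^{-1}-1|<\frac1{10}$ at time $t_0$. For small $\eps$ the same is true for $X'$.

By \eqref{XW}, as long as $|w'|\le3\rho$ the function $y=1/W$ solves \eqref{model} along the trajectories of $X'$, with $r=-R$. Lemma \ref{ode} applies (extend $r$ by zero) and gives $|y|\ge\frac12$. Since $|w_2'|^q=\rho^q|e^{-a\sigma-qh}|/|y|$ and $q\ge2$, this yields $|w'|\le2\rho$. So the trajectories never reach $|w'|=3\rho$. This proves (ii) and \eqref{stay}. Lemma \ref{ode}(3) with $\chi=-qh$ gives \eqref{gain}.

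The limit in Lemma \ref{ode} is
\[
Y_\infty(p)=e^{i\delta-a\sigma}\big(\omega(p_0)/\omega'(p)\big)^q .
\]
Since $|Y_\infty|\ge c\eps^{-2}$, we get $\rho'\to0$. Let $\ell(p)$ be the continuous logarithm of $\omega'(p)/\omega'(p_0)$ that vanishes at $p_0$. By Lemma \ref{ode}(2), $Y_\infty(p_0)/Y_\infty(p)=1+O(\eps^{17})$. As $K$ is connected, $a\sigma+q\ell=O(\eps^{17})$ on $K$. Therefore
\[
\log V_\infty'=a'\sigma+q'\ell=\frac{a'q-aq'}q\,\sigma+O(q'\eps^{17})=\frac\sigma q+O(\eps^7),
\]
and (iii) holds for small $\eps$.
\end{proof}

\subsection{Proof of Theorem \ref{wild}(1) and (2)}\label{limit}

Start from $(\theta_1,P_1)=(1/2,0)$. Given $(\theta_\nu,P_\nu)$, apply Proposition \ref{step} with a large time $t_\nu$ in place of $t_0$, where $t_\nu$ increases to $\infty$. Choose $(\theta_{\nu+1},P_{\nu+1})$ so that $q_{\nu+1}\ge q_\nu^3$, $\rho_{\nu+1}\le2^{-\nu}$ and
\begin{align*}
|P_{\nu+1}-P_\nu|&\le2^{-\nu}\quad\text{on the polydisc of radius }\nu+3,\\
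|w^{\nu+1}-w^\nu|&\le2^{-\nu}\quad\text{on }[1,t_\nu]\times K,
\end{align*}
where $w^\nu$ denotes the trajectories of the $\nu$th pair. Then $P_\nu$ converges to an entire function $P$, and $\theta_\nu\to\theta$ with $0<\theta-\theta_\nu\le2/(q_\nu q_{\nu+1})$. In particular $\theta$ is irrational. The $w^\nu$ converge to the trajectories $w$ of $X=X_{\theta,P}$. By \eqref{stay},
\[
|w_2(t,p)|\le2\rho_\nu+2^{-\nu}\qquad\text{for }t_\nu\le t\le t_{\nu+1}.
\]
Hence the flow $\varphi^s$ of $X$ tends to $0$ uniformly on $\{1\}\times K$ as $s\to+\infty$.

The field $X$ is transverse to $\{z=1\}$. So the points $\varphi^c(1,p)$, with $p$ in the interior of $K$ and $c$ in a small complex disc around $0$, form a connected open set $O$. Since $\varphi^s\circ\varphi^c=\varphi^c\circ\varphi^s$, the convergence is uniform on $O$ as well. For large $s_0$, the set
\[
B=\bigcup_{s>s_0}\varphi^s(O)
\]
lies in any prescribed neighborhood of $0$, and it is a connected basin for each map $\varphi^s$, $s>0$.

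By Remark \ref{formal}, there is a formal series $\hat h$ divisible by $z^2$ with $X\hat h+P=0$. The formal map $(z,w)\mapsto(z,e^{\hat h}w)$ conjugates $X$ to $X_{\theta,0}$. Hence it conjugates $\varphi^s$ to
\[
\big(z(1+sz^4)^{-1/4},\ e^{is(\theta-1)}w_1,\ e^{is\theta}w_2\big),
\]
whose first component becomes $f$ after a dilation. If $2\pi$, $s$ and $s\theta$ are rationally independent, this map is one-resonant with index $(1,0,0)$. This proves (2).

For (1), take $s=2\pi$. Both $\varphi^{2\pi}$ and the formal conjugacy preserve the plane $\{w_1=w_2\}$. The set $B$ meets this plane, since it contains $\varphi^{2\pi l}(1,p_0)$ for large integers $l$. The restriction of $\varphi^{2\pi}$ to the plane is the required germ, with $\la_2=e^{2\pi i\theta}$. \qed

\subsection{Proof of Theorem \ref{wild}(3)}

We run two copies of the previous induction alternately, so that at all large times one of them is close to a resonance. Start from $(\theta_1,P_1)=(\theta_2,P_2)=(1/2,0)$. For $\nu=1,2,\ldots$, obtain the pair of index $\nu+2$ from that of index $\nu$, using the time $t_\nu$. We impose the same smallness conditions as in Subsection \ref{limit}, and $q_{\nu+2}\ge q_{\nu+1}^3$. The odd pairs converge to $(\theta,P)$ and the even pairs to $(\theta^*,P^*)$. The limit trajectories $w$ and $w^*$ tend to $0$ uniformly and stay in the polydisc of radius $4$. There $|P|,|P^*|\le|z|^2$ by the Schwarz lemma.

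The numbers $1,\theta,\theta^*$ are rationally independent. Indeed, suppose that $j\theta+k\theta^*\in\Z$ with $j,k\in\Z$. For large odd $\nu$, the number $j\theta_\nu+k\theta_{\nu+1}$ is at distance less than $1/(q_\nu q_{\nu+1})$ from $\Z$, so it is an integer. Then $q_{\nu+1}$ divides $kq_\nu$, which forces $k=0$ and hence $j=0$.

Let $V_\nu$ be the monomial attached to the $\nu$th pair, and set
\[
J_\nu(t)=\Re\int_1^t\tau^{-3/4}V_\nu\,d\tau,
\]
the integral being taken along a limit trajectory of the same parity as $\nu$. By (iii), the same integral along $w^\nu$ is at least $t^{1/4}-C_\nu$, where $C_\nu>0$ depends only on the $\nu$th pair. We can arrange that, uniformly on $K$,
\begin{equation}\label{J}
J_\nu(t)\ge t^{1/4}-C_\nu-1\ \text{ for }t\le t_\nu,\qquad J_\nu(t)\ge-C_\nu-3\ \text{ for all }t .
\end{equation}
Indeed, if the subsequent perturbations are small enough, the first bound holds and \eqref{gain} gives $J_\nu\ge-C_\nu-2$ on $[t_\nu,t_{\nu+2}]$. Beyond $t_{\nu+2}$ we use the equation, written for odd $\nu$,
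\[
\dot V_\nu=\big(i(q_\nu\theta-a_\nu)+q_\nu P\big)V_\nu,\qquad q_\nu\theta-a_\nu\ge1/q_{\nu+2}.
\]
Since $|P|\le t^{-1/2}$, integration by parts shows that $J_\nu$ varies by at most $Ct_{\nu+2}^{-1/4}$ after time $t_{\nu+2}$. Here $C$ depends only on $V_\nu$ and $q_{\nu+2}$, which are known before $t_{\nu+2}$ is chosen. So we can make this variation at most $1$.

As soon as the $\nu$th pair is known, choose $b_\nu>0$ such that $b_\nu(C_\nu+3)\le2^{-\nu}$ and $b_\nu|V_\nu|\le2^{-\nu}$ on the polydisc of radius $\nu+3$. When $t_\nu$ is chosen, $b_{\nu+1}$ is already known. We can thus also require that $b_{\nu+1}t^{1/4}\ge2\log t$ for $t\ge t_\nu$. Applying \eqref{J} on each interval $[t_\nu,t_{\nu+1}]$, we obtain
\begin{equation}\label{sum}
\sum_\nu b_\nu J_\nu(t)\ge2\log t-1\qquad\text{for }t\ge t_1.
\end{equation}

Define the entire functions
\[
R=z^3\sum_{\nu\text{ odd}}b_\nu V_\nu(w),\qquad R^*=z^3\sum_{\nu\text{ even}}b_\nu V_\nu(w^*).
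\]
Take a real $\eta$ such that $1,\theta,\theta^*,\eta$ are rationally independent. Consider the vector field on $\C^6$ under which $(z,w)$ follows $X_{\theta,P}$, $(z,w^*)$ follows $X_{\theta^*,P^*}$, and
\[
\dot\xi=(i\eta+z^4-R-R^*)\,\xi .
\]
By \eqref{sum}, the trajectories starting in $\{1\}\times K\times K\times\{|\xi|\le1\}$ satisfy $|\xi(t)|\le e/t$ for $t\geq t_1$. So they tend to $0$ uniformly. As in Subsection \ref{limit}, the time $2\pi$ map restricted to $\{w_1=w_2,\ w_1^*=w_2^*\}$ has a basin. By Remark \ref{formal}, the terms $P,P^*,R,R^*$ can be removed by multiplying $w$, $w^*$ and $\xi$ by formal units. Hence this germ of $\C^4$ is formally conjugated to
\[
\big(z(1+2\pi z^4)^{-1/4},\ e^{2\pi i\theta}w_2,\ e^{2\pi i\theta^*}w_2^*,\ e^{2\pi i\eta}\xi(1+2\pi z^4)\big).
\]
A dilation of $z$ gives the map in (3). \qed

\section{Applications and examples}\label{appl}

\subsection{Non-degenerate germs}

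If $F$ is non-degenerate of order $k$, then $g_j(u)=a_j\la_j^{-1}u^k+O(u^{k+1})$, $\ka=k$ and $A=\Lambda$. The normalization \eqref{Phi} does not change these leading terms. Hence, for every attracting direction $v$,
\[
p_{j,v}(\tau)=-\frac1k\Re\big(a_j\la_j^{-1}\Lambda^{-1}\big)\,\tau^k .
\]
Our three theorems therefore settle the converse of \cite[Theorem 1.1]{BZ} for these germs.

\begin{corollary}
Let $F$ be a non-degenerate germ satisfying \eqref{H}. Then $F$ is parabolically attracting if and only if its tame points form a set of positive measure. Under \eqref{Br}, this is also equivalent to the existence of a basin of attraction. Without \eqref{Br}, the last equivalence fails.
\end{corollary}

\subsection{Fatou components}

\begin{corollary}\label{fatou}
Let $F$ be an automorphism of $\C^n$ whose germ at $0$ satisfies \eqref{H}, and let $v$ be admissible. Then $\mathcal A_v=\bigcup_{l\ge0}F^{\circ(-l)}(B_v)$ has exactly $\gcd(\al_1,\ldots,\al_m)$ connected components, and each of them is a Fatou component of $F$.
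\end{corollary}

\begin{proof}
The union is increasing. Since $F$ permutes the components of $B_v$, each component of $F^{\circ(-l)}(B_v)$ contains exactly one of them. This gives the number of components. Let $V$ be the Fatou component containing one of them. Every limit map of the iterates on $V$ vanishes on an open set, so $F^{\circ l}\to0$ locally uniformly on $V$. If $V'\Subset V$ is a domain meeting $\mathcal A_v$, then Theorem \ref{main}(4) applies to $F^{\circ l}(V')$ for large $l$. Hence $V\subset\mathcal A_v$.
\end{proof}

In particular, the components of the global basins in \cite{BRS} and \cite{Re1} are Fatou components for every one-resonant choice of the eigenvalues.

\subsection{Degenerate elliptic germs with basins}

Let $|\la|=1$, with $\la$ not a root of unity, and let $u=x_1x_2$. Consider
\[
F(x)=\big(\la x_1e^{cu+b_1u^2},\ \la^{-1}x_2e^{-cu+b_2u^2}\big)+O(|x|^8),\qquad c\ne0,\quad b_1+b_2=-\tfrac12 .
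\]
Here $k=1$ and $\Lambda=0$, so $F$ is degenerate. We have $\ka=2$, $v=\pm1$ and
\[
p_{1,v}(\tau)=v\Re(c)\,\tau+\Re(b_1)\,\tau^2,\qquad p_{2,v}(\tau)=-v\Re(c)\,\tau+\Re(b_2)\,\tau^2 .
\]
If $\Re c=0$ and $\Re b_1,\Re b_2<0$, then $F$ has two disjoint connected basins. In all other cases its tame points have measure zero.

It can also happen that only some directions carry a basin. The germ
\[
\big(\la x_1e^{iu-u^3/6},\ \la^{-1}x_2e^{-iu-u^3/6}\big)
\]
has $\ka=3$. Its attracting directions are the cube roots of unity, and only $v=1$ is admissible.

\end{document}
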